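\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Second order Riesz transforms beyond subordination]{Second order Riesz transforms on multiply--connected Lie groups beyond differential subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inequality $\|R\|_p\le(p^*-1)\|R\|_2$ for second order Riesz transforms $R$ on the product of a discrete abelian group and a compact Lie group. We prove it for all $p$ for the operators of Arcozzi, Domelevo and Petermichl, when the discrete generators are independent. This replaces the matrix norm in their theorem by the $L^2$ norm of the operator. On $\Z^m$ we prove it for arbitrary coefficients, mixed terms included, when $p^*\ge p_0(m)$. In that range the discrete Beurling--Ahlfors transform has norm exactly $p^*-1$; the best previous bound was $2(p^*-1)$. Finally, we show that with mixed terms the inequality fails on $\Z^2\times\T^2$ for every $p\ne2$, and that $p_0(m)$ cannot be independent of $m$.
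\end{abstract}

\maketitle

\section{Introduction}

The constant $p^*-1$, where $p^*=\max\{p,p/(p-1)\}$, comes from the inequality of \textsc{Burkholder} \cite{Bu} for martingale transforms. \textsc{Nazarov--Volberg} \cite{NV} showed that it bounds $R_1^2-R_2^2$ in the plane, and \textsc{Geiss--Montgomery-Smith--Saksman} \cite{GMS} that it is the exact norm. The bound was carried to compact Lie groups by \textsc{Ba\~nuelos--Baudoin} \cite{BB}, to discrete abelian groups by \textsc{Domelevo--Petermichl} \cite{DP14}, and to products of the two by \textsc{Arcozzi--Domelevo--Petermichl} \cite{ADP}; see also \cite{DOP}. The theorem of \cite{ADP} states that the second order Riesz transform $R_A$ with coefficient matrix $A$ has norm at most $(p^*-1)\|A\|_2$, provided that no discrete direction is mixed with another direction.

Both the matrix norm and the absence of mixed terms are imposed by differential subordination. In this article we ask whether they can be removed, that is, whether
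\begin{equation}\label{eq:goal}
\|R_A\|_p\le (p^*-1)\,\|R_A\|_2 .
\end{equation}

\medskip

We begin with a special case. On $\Z^2$, let $X_i^+$ and $X_i^-$ be the forward and backward differences, and let $\Delta=X_1^+X_1^-+X_2^+X_2^-$. The discrete Beurling--Ahlfors transform is
\[
\mathcal B=(X_1^+-\ii X_2^+)(X_1^--\ii X_2^-)(-\Delta)^{-1}.
\]
Its real part has norm $p^*-1$ by \cite{DP14}. \textsc{Domelevo--Petermichl} \cite{DP26} recently proved the same for its imaginary part, and they record $2(p^*-1)$ as the best available bound for $\mathcal B$.

\begin{theorem*}
There is $p_0<\infty$ such that $\|\mathcal B\|_{\ell^p(\Z^2)\to\ell^p(\Z^2)}=p^*-1$ whenever $p^*\ge p_0$.
\end{theorem*}

The continuous counterpart is Iwaniec's conjecture, proved in 2026 by \textsc{Agazzi} et al.\ \cite{A+} through the quasiconvexity of a function of Burkholder and \v Sver\'ak. Our main tool is the obstacle decomposition of \textsc{Br\'ezis--Strauss} \cite{BS}. It was applied to Riesz transforms by \textsc{Ouyang--Spector--Stockdale} \cite{OSS}, and on graphs by \textsc{Wang} \cite{Wa}. \textsc{Ba\~nuelos--Hormozi--Volberg} \cite{BHV} point out its role in the solution of Iwaniec's conjecture. They derive sharp weak type $(1,1)$ bounds from it, also for nonlocal operators whose jumps are dominated by those of the generator.

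\medskip

The continuous argument rests on locality: second derivatives of $u$ vanish almost everywhere on $\{u=0\}$. Finite differences do not, and they leave an error along the boundary of that set. We deal with this error in two ways. Without mixed terms the jumps are dominated, and the surplus in Kato's inequality pays for the error exactly. With mixed terms there is a true loss, since Burkholder's function is not quasiconvex on the lattice. We show that the loss is controlled by the mass of $f$ at the points where $|f|$ is comparable to a maximal function. At those points Burkholder's majorization has a gap of order $\log p^*$, which absorbs the loss when $p^*$ is large.

\subsection{Differential operators and Riesz transforms}\mbox{}

\paragraph{First order derivatives}
Let $\G=\G_x\times\G_y$. Here $\G_x$ is a discrete abelian group with generators $e_1,\dots,e_m$, and $\G_y$ is a compact connected Lie group, possibly trivial, with a bi-invariant metric. Let $Y_1,\dots,Y_n$ be an orthonormal basis of left invariant vector fields on $\G_y$. On $\Z^m$ we always use the standard generators. Integrals are taken with respect to Haar measure, and functions are complex valued. Put
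\[
X_i^\pm u(x,y)=\pm\big(u(x\pm e_i,y)-u(x,y)\big),\qquad X_i^2=X_i^+X_i^- .
\]
The augmented gradient is the vector $\widehat\nabla u=(2^{-1/2}X_i^+u,\ 2^{-1/2}X_i^-u,\ Y_ju)$ of length $2m+n$. The Laplacian
\[
\Delta=-\widehat\nabla^*\widehat\nabla=\sum_iX_i^2+\sum_jY_j^2=\Delta_x+\Delta_y
\]
commutes with all $X_i^\pm$ and $Y_j$.

\paragraph{Riesz transforms}
For a complex matrix $A$ of size $2m+n$, let
\[
D_A=-\widehat\nabla^*A\widehat\nabla,\qquad R_A=D_A(-\Delta)^{-1},
\]
with $R_A=0$ on constants if $\G$ is compact. Every linear combination of products of two of the operators $X_i^\pm,Y_j$ is of the form $D_A$. By commutation, $R_A^*=R_{A^*}$ and $\|R_A\|_2\le\|A\|_2$.

We write $\|R_A\|_p$ for the norm on $L^p(\G)$, restricted to functions of mean zero if $\G$ is compact. It is the least constant in $\|D_Au\|_p\le C\|\Delta u\|_p$ for smooth compactly supported $u$. The operators of \cite{ADP} are
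\[
R_\alpha^2=D_\alpha(-\Delta)^{-1},\qquad D_\alpha=\sum_{i}\alpha_i^xX_i^2+\sum_{j,k}\alpha^y_{jk}Y_jY_k .
\]
Their matrices $A_\alpha$ have norm $\|A_\alpha\|_2=\max\{|\alpha_1^x|,\dots,|\alpha^x_m|,\|(\alpha^y_{jk})\|_2\}$.

\subsection{Main results}

The first result holds for all $p$ and contains the $L^p$ estimate of \cite[Theorem 2]{ADP}.

\begin{theorem}\label{T:diag}
For $1<p<\infty$,
\[
\|R_\alpha^2\|_p\le(p^*-1)\max\big\{\|R^2_\alpha\|_2,\ |\alpha_1^x|,\dots,|\alpha_m^x|\big\}.
\]
If $\G_x$ is the direct product of the nontrivial cyclic groups generated by $e_1,\dots,e_m$, the maximum equals $\|R_\alpha^2\|_2$, so that \eqref{eq:goal} holds. The factor $p^*-1$ is best possible.
\end{theorem}

For example, take $\G_y=\T^2$ and $D_\alpha=\sum_i\alpha_i^xX_i^2+(Y_1-\ii Y_2)^2$ with $|\alpha_i^x|\le1$. The bound of \cite{ADP} is $2(p^*-1)$, while the norm is $p^*-1$. When $m=0$, Theorem \ref{T:diag} only transposes the continuous argument; the point is that the jumps cost nothing.

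The second result allows all mixed terms.

\begin{theorem}\label{T:mixed}
For each $m$ there is $p_0(m)<\infty$ such that, for $p^*\ge p_0(m)$ and every $A\in\C^{2m\times2m}$,
\[
\|R_A\|_{\ell^p(\Z^m)}\le(p^*-1)\,\|R_A\|_{\ell^2(\Z^m)}.
\]
The right-hand side also bounds $\|R_A\|_p$ on every discrete abelian group with $m$ generators. In this range of $p$, the operators $\mathcal B$ and $2X_i^\pm X_k^\pm(-\Delta)^{-1}$, with $i\ne k$ and any choice of signs, have norm exactly $p^*-1$ on the lattice.
\end{theorem}

The two theorems do not merge into the general inequality \eqref{eq:goal}.

\begin{theorem}\label{T:false}
Let $1<p<\infty$ and $p\neq2$.
\begin{enumerate}
\item[(a)] On $\Z^2\times\T^2$, the operator
\[
R=\big[(X_1^+-\ii X_2^+)(X_1^--\ii X_2^-)+(Y_1-\ii Y_2)^2\big](-\Delta)^{-1}
\]
satisfies $\|R\|_2=1$ and $\|R\|_p>p^*-1$.
\item[(b)] If $m$ is a power of $4$, there is a real orthogonal matrix $A$ with $\|R_A\|_{\ell^p(\Z^m)}\ge\frac14\big(m^{|1/p-1/2|}-3\big)$.
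\end{enumerate}
\end{theorem}

By (a), Theorem \ref{T:diag} fails with mixed terms and Theorem \ref{T:mixed} fails with two continuous directions. By (b), $p_0(m)$ cannot be independent of $m$, and the theorem of \cite{ADP} does not extend to all matrices. For first order transforms, dependence on the dimension was observed by \textsc{Lust-Piquard} \cite{Lu}. We do not compute $p_0(m)$, and we leave open whether $\|\mathcal B\|_p=p^*-1$ for $2<p^*<p_0(2)$.

\subsection{Burkholder's functions}

Let $1<p<2$ and $\beta=p-1$, so that $p^*-1=1/\beta$. For $a,b\in\C$ put
\[
V(a,b)=|a|^p-\beta^p|b|^p,\qquad U(a,b)=c_p(|a|-\beta|b|)(|a|+|b|)^\beta,
\]
where $c_p=p^{2-p}\beta^\beta$. For $t>0$ the function of Burkholder and \v Sver\'ak is
\[
L_t(a,b)=\begin{cases}|a|^2-|b|^2,&|a|+|b|\le t,\\ 2t|a|-t^2,&|a|+|b|>t.\end{cases}
\]
The first branch minus the second is $(t-|a|)^2-|b|^2$. Hence
\begin{equation}\label{eq:Llow}
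L_t(a,b)\ge 2t|a|-t^2,\qquad\text{and}\qquad L_t(a,b)\ge|a|^2-|b|^2\ \text{ if }|a|\le t .
\end{equation}
As a function of $|a|$ and $|b|$, $L_t$ is continuous, and the absolute values of its two partial derivatives add up to at most $2t$. Hence
\begin{equation}\label{eq:Llip}
|L_t(a,b)-L_t(a',b')|\le2t\max\{|a-a'|,|b-b'|\}.
\end{equation}
For $\sigma>0$ define
\begin{align*}
\Psi(a,b,\sigma)&=\int_0^\sigma(2t|a|-t^2)\,t^{p-3}dt+\int_\sigma^\infty(|a|^2-|b|^2)\,t^{p-3}dt\\
&=\frac{2|a|\sigma^\beta}{\beta}-\frac{\sigma^p}{p}+\frac{(|a|^2-|b|^2)\sigma^{p-2}}{2-p}.
\end{align*}
Taking $\sigma=|a|+|b|$ gives the identity of \textsc{Baernstein--Montgomery-Smith} \cite{BM}:
\begin{equation}\label{eq:mellin}
\int_0^\infty L_t(a,b)\,t^{p-3}dt=\kappa_pU(a,b),\qquad \kappa_p=\frac{2}{p\beta(2-p)c_p}.
\end{equation}

\begin{lemma}\label{L:gap}
We have $U\le V$, and $\Psi(a,b,\sigma)\le\kappa_pV(a,b)$ for $\sigma\ge|a|$. For each $M\ge1$ there is $C_M$ such that, if $p\le3/2$ and $|a|\le\sigma\le M|a|$, then
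\[
\Psi(a,b,\sigma)\le\kappa_pV(a,b)-\big(2\log(1/\beta)-C_M\big)|a|^p .
\]
\end{lemma}

\begin{proof}
The inequality $U\le V$ is Burkholder's. For $0\le\tau\le1$, the affine function $U(1-\tau,\tau)=c_p(1-p\tau)$ is the tangent to $V(1-\tau,\tau)$ at $\tau=1/p$. The latter function is first concave and then convex, and $1/p$ lies in the convex part. So it suffices to check $\tau=0$, where the inequality of the means gives $c_p\le(2-p)p+\beta^2=1$.

Since $\partial_\sigma\Psi=\sigma^{p-3}(|b|^2-(\sigma-|a|)^2)$, for $\sigma\ge|a|$ we have $\Psi\le\kappa_pU\le\kappa_pV$.

For the last claim let $|a|=1$. From $p(2-p)\le1$ and $p^{2-p}\le e^\beta$ we get
\[
\kappa_p\ge\frac2\beta\,e^{\beta\log(1/\beta)-\beta}\ge\frac2\beta+2\log\frac1\beta-2 .
\]
Also $\kappa_p\beta^p\le3$. On the other hand $\sigma^\beta\le1+\beta M$, so $\Psi\le 2/\beta+2M+2-|b|^2/M$. Therefore
\[
\kappa_pV-\Psi\ge2\log(1/\beta)-2M-7-\big(3|b|^{3/2}-|b|^2/M\big),
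\]
and the last bracket is bounded above in terms of $M$.
\end{proof}

\section{Obstacle problems and a maximal function}

\subsection{The semi-discrete obstacle problem}

The following is a form of the decomposition of \cite{BS}. We keep the boundary term in Kato's inequality. Write $u^\sharp(x,y)=\sum_{i}\sum_\pm|u(x\pm e_i,y)|$.

\begin{lemma}\label{L:obstacle}
Let $f\in L^1\cap L^2(\G)$ and $t,\eps>0$. Then $f=\mu+(\eps-\Delta)u$, where $\mu\in L^2$, $|\mu|\le t$, and $u$ is in the $L^2$ domain of $\Delta$. The set $\Omega=\{u\ne0\}$ satisfies
\begin{equation}\label{eq:kato}
t|\Omega|+\int_{\Omega^c}u^\sharp\le\int_\Omega|f|,
\end{equation}
and all $Y_jY_ku$ vanish almost everywhere on $\Omega^c$.
\end{lemma}

\begin{proof}
Let $u$ minimize the convex, coercive and lower semicontinuous functional
\[
\tfrac12\|\widehat\nabla u\|_2^2+\tfrac\eps2\|u\|_2^2+t\|u\|_1-\re\int f\bar u
\]
on $H^1(\G)$, and set $\mu=f-(\eps-\Delta)u$. Perturbing $u$ by a test function $\varphi$ gives $|\langle\mu,\varphi\rangle|\le t\|\varphi\|_1$, so $|\mu|\le t$. By elliptic regularity, $u(x,\cdot)\in H^2(\G_y)$ for each $x$. Derivatives of a Sobolev function vanish almost everywhere on its zero set. Using this twice gives the last assertion.

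Multiplying $u$ by $1+\delta$ on a single fibre $\{x\}\times\G_y$ gives $\re\int\mu\bar u=t\int|u|$ on that fibre. Hence $\mu=tu/|u|$ on $\Omega$. Let $s=\bar u/|u|$ on $\Omega$ and $s=0$ elsewhere. Integrating by parts against $\bar u(|u|^2+\delta)^{-1/2}$ and letting $\delta\to0$, we get $\re\int s\Delta_yu\le0$ on each fibre. Moreover $\re(s\Delta_xu)\le\Delta_x|u|$ on $\Omega$. We multiply $\mu=f-\eps u+\Delta u$ by $s$ and integrate:
\[
t|\Omega|\le\int_\Omega|f|+\int_\Omega\Delta_x|u| .
\]
This is \eqref{eq:kato}, because $\int_\G\Delta_x|u|=0$ and $\Delta_x|u|=u^\sharp$ on $\Omega^c$. Finally, $|\Omega|<\infty$ and $\mu=f+\Delta_xu$ on $\Omega^c$. So $\mu$ and $\Delta u$ are in $L^2$.
\end{proof}

\subsection{The obstacle problem on the lattice}

In the rest of this section, $f\ne0$ is a finitely supported function on $\Z^m$ and $F=|f|$. Constants depend only on $m$. For a finite set $E$, let $G_E(x,z)\ge0$ be the Green function of $-\Delta$ with zero values outside $E$.

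Let $\mathcal H_x$ be the set of summable $h\ge0$ with $\Delta h\ge0$ on $\Z^m\setminus\{x\}$. Our maximal function is
\[
S(x)=\sup_{h\in\mathcal H_x\setminus\{0\}}\frac{\sum hF}{\sum h}.
\]
It is the index of \textsc{Gittins} \cite{Gi} for the random walk with reward $F$. Taking $h=\delta_x$ shows that $S\ge F$. In the next lemma, $w$ is the odometer of the divisible sandpile of \textsc{Levine--Peres} \cite{LP}, and the comparison $|u|\le w$ is as in \cite[Theorem 2.1]{BHV}.

\begin{lemma}\label{L:sandpile}
For $t>0$ the set $\Omega=\{S>t\}$ is finite, and $t|\Omega|\le\sum_\Omega F$. For $x\in\Omega$ we have $\sum_zG_\Omega(x,z)(F(z)-t)>0$. Moreover $f=\mu-\Delta u$, where $|\mu|\le t$ and $u$ vanishes outside $\Omega$.
\end{lemma}

\begin{proof}
For finite $E$ put $w_E=G_E(F-t)$ and $\mu_E=F+\Delta w_E$. Suppose that $w_E>0$ on $E$, as is the case for $E=\emptyset$. Then $\mu_E=t$ on $E$, $\mu_E\ge F$ off $E$, and $\sum\mu_E=\sum F$. Hence $t|E|\le\sum_EF$. If $\mu_E(x)>t$ for some $x$, then
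\[
w_{E\cup\{x\}}=w_E+(\mu_E(x)-t)\,G_{E\cup\{x\}}(\cdot,x)
\]
is positive on $E\cup\{x\}$. We add such points one at a time. Since $|E|\le t^{-1}\sum F$, the process stops at a set $E$ for which $w=w_E$ satisfies $F+\Delta w\le t$ everywhere.

If $x\notin E$ and $h\in\mathcal H_x$, then $\sum h(F-t)\le-\sum h\Delta w=-\sum w\Delta h\le0$. So $S(x)\le t$. If $x\in E$, then $h=G_E(x,\cdot)$ is in $\mathcal H_x$ and $\sum h(F-t)=w(x)>0$. So $S(x)>t$. Thus $E=\Omega$.

Let $u$ vanish off $\Omega$ and solve $(-\Delta+t/w)u=f$ on $\Omega$. By the maximum principle this Dirichlet problem has a nonnegative Green function. Its solution with datum $F$ is $w$, so $|u|\le w$. Put $\mu=f+\Delta u$. On $\Omega$ we have $|\mu|=t|u|/w\le t$. Off $\Omega$ we have $|\mu|\le F+\Delta w\le t$.
\end{proof}

\subsection{Oscillation of the maximal function}

Let $S^+(x)$ be the maximum of $S$ over the points at graph distance at most $2$ from $x$. The next lemma is the main step towards Theorem \ref{T:mixed}.

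\begin{lemma}\label{L:osc}
We have $0<S\le S^+\le(2m+1)^2S$, and $S\in\ell^p$ for $p>1$. There are $C_0,\Lambda\ge1$, depending only on $m$, such that for $1<p\le2$
\[
\sum_{\Z^m}\big((S^+)^p-S^p\big)\le C_0\sum_{\{S\le\Lambda F\}}F^p .
\]
\end{lemma}

\begin{proof}
Let $B(x,r)=\{z:|z-x|<r\}$. For $j\ge0$ let $B_j(x)=B(x,2^j)$ and
\[
M_jF(x)=2^{-jm}\sum_{B_j(x)}F .
\]
We set $B_j=\emptyset$ for $j<0$. Note that $|B_j|\le2^{m}2^{jm}$. We use two standard facts.
\begin{enumerate}
\item[(i)] If $h\ge0$ on $\Z^m$ and $\Delta h\ge0$ on $B(z,r)$, then $h(z)\le Cr^{-m}\sum_{B(z,r)}h$.
\item[(ii)] For $j\ge0$ there is $k\in\mathcal H_x$ with $k\ge1$ on $B_j(x)$ and $\sum k\le C_22^{jm}$.
\end{enumerate}
Fact (i) is trivial for bounded $r$. The harmonic measure of a boundary point of $B(z,\rho)$, seen from $z$, is at most $C\rho^{1-m}$ \cite[Lemma 1.7.4]{La}. Averaging over the integers $\rho\in[r/4,r/2]$ gives (i). For (ii), take a multiple of $\int_0^{4^j}e^{s\Delta}\delta_x\,ds$. By the local central limit theorem, $e^{s\Delta}\delta_x\ge c2^{-jm}$ on $B_j(x)$ for $4^j/2\le s\le4^j$. Fact (ii) gives
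\begin{equation}\label{eq:MleS}
M_jF\le C_2S ,
\end{equation}
and in particular $S>0$.

\paragraph{Step 1: neighbouring points}
Fix $x$, and let $E=\{S\ge S(x)\}$, $h=G_E(x,\cdot)$ and $v(x)=\sum h$. The level sets of $S$ are finite, so $E=\{S>t\}$ for $t$ slightly below $S(x)$. Letting $t\uparrow S(x)$ in Lemma \ref{L:sandpile} and using $h\in\mathcal H_x$, we obtain
\begin{equation}\label{eq:opt}
\sum hF=S(x)v(x).
\end{equation}
Since $\Delta h(x)=-1$, we have $v(x)\ge h(x)\ge1/(2m)$.

If $x'$ is a neighbour of $x$, then $h+\delta_{x'}\in\mathcal H_{x'}$. Thus $S(x')\ge S(x)v(x)/(v(x)+1)$. This gives $S(x)\le(2m+1)S(x')$ and $S(x)^p-S(x')^p\le2S(x)^p/v(x)$. Following paths of length at most two, we get $S^+\le(2m+1)^2S$ and
\begin{equation}\label{eq:step1}
\sum\big((S^+)^p-S^p\big)\le2(2m+1)^2\sum S^p/v .
\end{equation}

\paragraph{Step 2: a lower bound for $v$}
Keep $x$ and $h$. Write $B_j=B_j(x)$, $\Gamma_j=B_j\setminus B_{j-1}$ and $a_j=\sum_{B_j}h$. If $j\ge1$ and $z\in\Gamma_j$, the ball $B(z,2^{j-2})$ lies in $B_{j+1}\setminus B_{j-2}$ and does not contain $x$. By (i) there is $C_1\ge1$ with
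\begin{equation}\label{eq:annulus}
\max_{\Gamma_j}h\le C_12^{-jm}(a_{j+1}-a_{j-2})\qquad(j\ge0),
\end{equation}
the case $j=0$ being trivial. Summing over the annuli and telescoping,
\begin{equation}\label{eq:inner}
\sum_{B_j}hF\le3C_1a_{j+1}\max_{i\le j}M_iF(x).
\end{equation}
For large $j$, \eqref{eq:opt} and \eqref{eq:inner} give $S(x)\le3C_1\sup_iM_iF(x)$. Hence $S(x)=O(|x|^{-m})$ at infinity, and $S\in\ell^p$. It also follows that, with $\gamma=1/(12C_1)$, the integer
\[
J(x)=\min\{i\ge0:M_iF(x)\ge\gamma S(x)\}
\]
is well defined. We claim that there are $c,\theta>0$ with
\begin{equation}\label{eq:step2}
v(x)\ge c\,2^{\theta J(x)}.
\end{equation}

Let $2\le j<J(x)$. By (ii) and \eqref{eq:annulus} there is $k\in\mathcal H_x$ with $k\ge h$ on $\Gamma_j$ and $\sum k\le C_1C_2(a_{j+1}-a_{j-2})$. Let $h'=k$ on $B_j$ and $h'=\max\{h,k\}$ elsewhere. Then $h'\ge k$ everywhere, and $h'=\max\{h,k\}$ outside $B_{j-1}$. No point outside $B_j$ has a neighbour in $B_{j-1}$, so $h'\in\mathcal H_x$. By the definition of $S$,
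\[
\sum_{B_j^c}hF\le\sum h'F\le S(x)\sum h'\le S(x)\Big(v(x)-a_j+\sum k\Big).
\]
We subtract this from \eqref{eq:opt}, and use \eqref{eq:inner} together with $j<J(x)$:
\[
S(x)\big(a_j-C_1C_2(a_{j+1}-a_{j-2})\big)\le\sum_{B_j}hF\le\tfrac14S(x)a_{j+1}.
\]
As $a_j\ge a_{j-2}$, this yields $\frac34a_{j+1}\le(C_1C_2+1)(a_{j+1}-a_{j-2})$. Thus $a_{j+1}\ge2^{3\theta}a_{j-2}$ for a constant $\theta>0$. Applying this for $j=2,5,8,\dots$ and using $a_0\ge1/(2m)$ proves \eqref{eq:step2}.

\paragraph{Step 3: summation}
By \eqref{eq:step1} and \eqref{eq:step2}, it suffices to bound the finite quantity $\mathcal Q=\sum S^p2^{-\theta J}$. Let $\Lambda$ be large, and put $F_0=F\mathbf 1_{\{S\le\Lambda F\}}$.

Suppose that $J(x)=j$ and $z\in B_j(x)$. If $J(z)>j$, then \eqref{eq:MleS} gives
\[
\gamma S(z)\le M_{J(z)}F(z)\le2^mM_{J(z)+1}F(x)\le2^mC_2S(x).
\]
Since $F\le F_0+S/\Lambda$, in all cases
\[
F(z)\le F_0(z)+\Lambda^{-1}S(z)\mathbf 1_{\{J(z)\le j\}}+\frac{2^mC_2}{\gamma\Lambda}S(x).
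\]
Average over $z\in B_j(x)$ and recall that $M_jF(x)\ge\gamma S(x)$. If $\Lambda\ge2\cdot4^mC_2/\gamma^2$, we get
\[
\tfrac\gamma2S(x)\le M_j\big(F_0+\Lambda^{-1}S\mathbf 1_{\{J\le j\}}\big)(x).
\]
The operator $M_j$ has norm at most $2^m$ on $\ell^p$, so
\[
\sum_{\{J=j\}}S^p\le C\sum F_0^p+\frac C\Lambda\sum_{\{J\le j\}}S^p ,
\]
with $C$ independent of $\Lambda$, $j$ and $p\in(1,2]$. Multiplying by $2^{-\theta j}$ and summing over $j$ gives $\mathcal Q\le C'\sum F_0^p+C'\Lambda^{-1}\mathcal Q$. We conclude by taking also $\Lambda\ge2C'$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{T:diag}}

Normalize the maximum in the statement to be $1$. We prove the estimate on all of $L^p(\G)$. The adjoint of $R^2_\alpha$ has the same form, so we may assume $1<p<2$.

Let $f$ be smooth with compact support, and put $T_\eps=D_\alpha(\eps-\Delta)^{-1}$ and $g=T_\eps f$. Since $T_\eps=R^2_\alpha(-\Delta)(\eps-\Delta)^{-1}$, it is a contraction of $L^2$ and converges strongly to $R_\alpha^2$ as $\eps\to0$. Also $g=(\eps-\Delta)^{-1}D_\alpha f\in L^p$.

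Fix $t>0$, take $u,\mu,\Omega$ from Lemma \ref{L:obstacle}, and let $\nu=T_\eps\mu$. Then $g=\nu+D_\alpha u$. Almost everywhere on $\Omega^c$,
\[
|f-\mu|=|\Delta_xu|\le u^\sharp,\qquad|g-\nu|=\Big|\sum_i\alpha_i^xX_i^2u\Big|\le u^\sharp .
\]
By \eqref{eq:Llip} and \eqref{eq:Llow},
\[
\int_{\Omega^c}L_t(f,g)\ge\int_{\Omega^c}\big(|\mu|^2-|\nu|^2\big)-2t\int_{\Omega^c}u^\sharp .
\]
By \eqref{eq:Llow} and \eqref{eq:kato},
\[
\int_\Omega L_t(f,g)\ge2t\int_\Omega|f|-t^2|\Omega|\ge\int_\Omega|\mu|^2+2t\int_{\Omega^c}u^\sharp .
\]
The boundary terms cancel, and $\int_\G L_t(f,g)\ge\|\mu\|_2^2-\|\nu\|_2^2\ge0$.

We integrate against $t^{p-3}dt$. Fubini's theorem applies because $f,g\in L^p$. By \eqref{eq:mellin} and Lemma \ref{L:gap}, $\int V(f,g)\ge\int U(f,g)\ge0$. This says that $\|T_\eps f\|_p\le(p^*-1)\|f\|_p$, and Fatou's lemma lets $\eps\to0$.

On functions independent of $y$, $R^2_\alpha$ is a Fourier multiplier whose symbol is continuous at the nontrivial characters of $\G_x$. If $\G_x$ is a direct product, there is a character that is nontrivial only on $e_i$, and there the symbol is $-\alpha_i^x$. Hence $|\alpha_i^x|\le\|R_\alpha^2\|_2$.

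\paragraph{Sharpness}
In the example following the theorem, the symbol has modulus at most $1$. Test with $\delta_0(x)N^{-2}u(Ny)$, where $u\in C_c^\infty(\mathbb R^2)$ and $N\to\infty$. This shows that the norm is at least that of the Beurling--Ahlfors transform of the plane, which is at least $p^*-1$ by \textsc{Lehto} \cite{Le}. \qed

\subsection{Proof of Theorem \ref{T:mixed}}

Normalize $\|R_A\|_2=1$. By duality it suffices to treat $p\le3/2$ close to $1$. Let $f\ne0$ be finitely supported and $g=R_Af$.

Fix $t>0$ and take $\Omega,u,\mu$ from Lemma \ref{L:sandpile}. Let $\nu=R_A\mu$, so that $g=\nu+D_Au$. Outside $\Omega^+=\{S^+>t\}$ both $\Delta u$ and $D_Au$ vanish, so $f=\mu$ and $g=\nu$ there. Using $\|\nu\|_2\le\|\mu\|_2$, $|\mu|\le t$ and $\sum_\Omega F\ge t|\Omega|$, we get
\[
\sum_{(\Omega^+)^c}\big(|f|^2-|g|^2\big)\ge-t^2|\Omega^+|,\qquad
\sum_{\Omega^+}\big(2t|f|-t^2\big)\ge2t^2|\Omega|-t^2|\Omega^+| .
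\]
Add these inequalities and integrate against $t^{p-3}dt$. All terms not involving $g$ converge absolutely, because $F\le S^+\in\ell^p$. It follows that $\sum|g|^2(S^+)^{p-2}$ is finite. Hence $g\in\ell^p$, as $|g|^p\le|g|^2(S^+)^{p-2}+(S^+)^p$. By Lemma \ref{L:osc} we obtain
\[
\sum\Psi(f,g,S^+)\ge-\frac2p\sum\big((S^+)^p-S^p\big)\ge-2C_0\sum_{\{S\le\Lambda F\}}F^p .
\]
On $\{S\le\Lambda F\}$ we have $F\le S^+\le MF$ with $M=(2m+1)^2\Lambda$. Lemma \ref{L:gap} now gives
\[
\kappa_p\big(\|f\|_p^p-\beta^p\|g\|_p^p\big)\ge\Big(2\log\frac1\beta-C_M-2C_0\Big)\sum_{\{S\le\Lambda F\}}F^p .
\]
The constants $C_M$ and $C_0$ depend only on $m$. So the right side is nonnegative once $1/\beta=p^*-1$ is large enough. This proves the inequality on $\Z^m$.

\paragraph{Other groups}
Let $\pi:\Z^m\to\G_x$ be the homomorphism given by the generators, and let $u$ be finitely supported on $\G_x$. For each $x\in\G_x$, apply the inequality defining $\|R_A\|_{\ell^p(\Z^m)}$ to $z\mapsto\mathbf 1_{[1,N]^m}(z)\,u(x+\pi z)$. Take $p$th powers, sum over $x$ and divide by $N^m$. The boundary terms are $O(1/N)$, so
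\begin{equation}\label{eq:transfer}
\|D_Au\|_{\ell^p(\G_x)}\le\|R_A\|_{\ell^p(\Z^m)}\|\Delta u\|_{\ell^p(\G_x)}\qquad(1<p<\infty).
\end{equation}

\paragraph{Sharpness}
Let $d_i$ be the symbol of $X_i^+$. The symbol of $\mathcal B$ has modulus
\[
\frac{2\,|d_1-\ii d_2|\,|d_1+\ii d_2|}{|d_1-\ii d_2|^2+|d_1+\ii d_2|^2}\le1 ,
\]
and $2|d_i||d_k|\le\sum_l|d_l|^2$ for $i\ne k$. This gives the upper bounds. Testing with $N^2u(x/N)$, where $u\in C_c^\infty(\mathbb R^m)$, shows that each norm is at least that of the corresponding Euclidean operator. The latter is at least $p^*-1$ by \cite{Le} and \cite{GMS}. \qed

\subsection{Proof of Theorem \ref{T:false}}

A Fourier multiplier on an abelian group has the same norm for conjugate exponents. So we assume $1<p<2$.

We first recall quasiconvex envelopes. For continuous $\Phi:\C^2\to\mathbb R$, let
\[
\Phi^{qc}(a,b)=\inf_{w\in C_c^\infty((0,1)^2)}\int_{(0,1)^2}\Phi(a+\bar\partial w,b+\partial w).
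\]
Either $\Phi^{qc}\equiv-\infty$, or $\Phi^{qc}$ is finite and quasiconvex \cite[Appendix]{KP}. In the second case it is continuous, and convex along every line whose direction $(a,b)$ satisfies $|a|=|b|$. Also $\Phi^{qc}\le\Phi$, and $\Phi^{qc}$ is positively $p$-homogeneous if $\Phi$ is. Let $\Sigma=\{(a,b):a>0,\ \beta|b|\le a\}$. The next lemma is a form of the known minimality of Burkholder's function; compare \cite{Iw}.

\begin{lemma}\label{L:rigid}
Let $\Phi\le V$ be continuous and positively $p$-homogeneous. Suppose that $\int\Phi(\bar\partial w,\partial w)\ge0$ for all $w\in C_c^\infty(\C)$. Then $\Phi^{qc}$ is finite and equals $U$ on $\Sigma$.
\end{lemma}

\begin{proof}
We have $\Phi^{qc}(0,0)=0$, so $\Phi^{qc}$ is finite. Fix $|\omega|=1$. The functions $\varphi_\pm(\tau)=\Phi^{qc}(1-\tau,\pm\tau\omega)$ are convex on $\mathbb R$. Let $\varphi_0$ be their common value at $0$, and $d_\pm$ their right derivatives there. By homogeneity,
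\[
\varphi_+(-\tau)=(1+2\tau)^p\varphi_-\big(\tau/(1+2\tau)\big)\qquad(\tau>0).
\]
Convexity of $\varphi_+$ at $0$ therefore gives $d_++d_-\ge-2p\varphi_0$. On the other hand $\varphi_\pm(1/p)\le V(\beta/p,1/p)=0$, so $d_\pm\le-p\varphi_0$. Hence $d_\pm=-p\varphi_0$, and
\[
\varphi_0(1-p\tau)\le\varphi_+(\tau)\le V(1-\tau,\tau)\qquad(0\le\tau\le1).
\]
The two outer functions vanish at $1/p$, so they are tangent there, which forces $\varphi_0=c_p$. By convexity, $\varphi_+(\tau)=c_p(1-p\tau)$ on $[0,1/p]$. Homogeneity finishes the proof.
\end{proof}

\paragraph{Proof of (a)}
Write $D_x=(X_1^+-\ii X_2^+)(X_1^--\ii X_2^-)$. On $\T^2=\C/\Z^2$ we have $(Y_1-\ii Y_2)^2=4\partial^2$ and $\Delta_y=4\bar\partial\partial$. The symbol estimate for $\mathcal B$ shows that $\|R\|_2\le1$, and the symbol of $R$ has modulus $1$ when only the first discrete frequency is nonzero. So $\|R\|_2=1$. Suppose that $\|R\|_p\le1/\beta$.

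By \cite[Corollary 2]{A+}, the Beurling--Ahlfors transform $\mathcal S$ of the plane has norm $1/\beta$ on $L^p$. So Lemma \ref{L:rigid} applies to $V$. Put $W=V^{qc}$. We claim that
\begin{equation}\label{eq:W}
\sum_{\Z^2}W(\Delta_xu,D_xu)\ge0
\end{equation}
for every finitely supported $u$ on $\Z^2$. At each of the finitely many $x$ where $(\Delta_xu,D_xu)\ne(0,0)$, choose $w_x$ nearly attaining the infimum that defines $W$. Solve $4\partial\phi_x=w_x-\int w_x$ on $\T^2$, and set $\phi_x=0$ for all other $x$. Apply the assumed bound to $u(x)+N^{-2}\phi_x(Ny)$. The differences in $x$ of the second term are $O(N^{-2})$, so letting $N\to\infty$ proves \eqref{eq:W}.

We now use three waves, in the manner of \textsc{\v Sver\'ak} \cite{Sv}. Let $\eps_i=(-1)^{x_i}$ and $\psi=-\eps_1-\eps_2-\frac58\eps_1\eps_2$. Then
\[
\xi:=\Delta_x\psi=4\eps_1+4\eps_2+5\eps_1\eps_2,\qquad
\eta:=D_x\psi=4\eps_1-4\eps_2-5\ii\,\eps_1\eps_2 .
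\]
Let $\E$ denote the average over the four choices of signs. For $u,\chi\in C_c^\infty(\C)$, apply \eqref{eq:W} to $N^2u(x/N)+\chi(x/N)\psi(x)$. Dividing by $N^2$ and letting $N\to\infty$ gives
\[
\int_\C\E\,W(\Delta u+\chi\xi,\ 4\partial^2u+\chi\eta)\ge0 .
\]
By approximation, this holds for every bounded measurable $\chi$ with compact support. For $\delta>0$ define
\[
\Phi(a,b)=\min\big\{W(a,b),\ \E\,W(a+\delta|a|\xi,\ b+\delta|a|\eta)\big\}.
\]
Choosing at each point the better of the values $\chi=0$ and $\chi=\delta|\Delta u|$, we get $\int\Phi(\Delta u,4\partial^2u)\ge0$. The functions $\Delta u$ are dense in $L^p(\C)$, and $4\partial^2u=\mathcal S\Delta u$. Hence $\int\Phi(f,\mathcal Sf)\ge0$ for all $f\in L^p$, in particular for $f=\bar\partial w$.

So Lemma \ref{L:rigid} applies to $\Phi$, and $\Phi\ge U$ on $\Sigma$. We evaluate this at $(1,\ii\delta)$. Since $W=U$ on $\Sigma$, for all small $\delta$ we obtain
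\begin{equation}\label{eq:jensen}
\E\,U\big(1+\delta\xi,\ \delta(\ii+\eta)\big)\ge U(1,\ii\delta).
\end{equation}
For small real $h$ and small $\rho\ge0$, Taylor's formula gives
\[
\frac{U(1+h,\rho)}{c_p}=1+ph+\frac{p\beta}2(h^2-\rho^2)+\frac{p\beta(2-p)}6(h+\rho)^2(2\rho-h)+O(h^4+\rho^4).
\]
The four values of $(\xi,|\ii+\eta|)$ are
\[
(13,4),\quad(-3,4),\quad(-5,10),\quad(-5,10).
\]
On them $h$, $h^2-\rho^2$ and $(h+\rho)^2(2\rho-h)$ have averages $0$, $-1$ and $-46$. At $(h,\rho)=(0,1)$ these expressions equal $0$, $-1$ and $2$. So the left side of \eqref{eq:jensen} minus the right side is
\[
-8c_p\,p\beta(2-p)\delta^3+O(\delta^4).
\]
This is negative for small $\delta$, a contradiction.

\paragraph{Proof of (b)}
Let $m=2^d$ with $d$ even, and let $e_1,\dots,e_m$ list all elements of $\G_x=(\Z/2\Z)^d$. Put
\[
\phi(x)=m^{-1/2}(-1)^{x_1x_2+x_3x_4+\dots+x_{d-1}x_d}.
\]
The sum of $\phi$ against any character is $\pm1$, and $\sum\phi=1$. So $O=(\phi(e_i+e_k))_{i,k}$ is a symmetric orthogonal matrix. Let $A=O\oplus O$, so that $D_A=\sum_{i,k}O_{ik}X_i^-X_k^+$. For $u$ of mean zero on $\G_x$, expanding the products gives
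\[
D_Au=-m(u+\phi*u),\qquad\Delta u=-2mu .
\]
Take $u=\delta_0-1/m$. Then $\|u\|_p\le2$ and
\[
\|u+\phi*u\|_p=\|\phi+\delta_0-2/m\|_p\ge m^{1/p-1/2}-3 .
\]
The claim follows from \eqref{eq:transfer}. \qed

\end{document}
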